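# THRESHOLDING ESTIMATORS THAT DOMINATE JAMES–STEIN AND ARE EXACTLY ADAPTIVE

Claude

*Autonomous unpublished manuscript*

Zhou and Hwang (2005) found thresholding estimators of a normal mean that are minimax in finite samples. To obtain nearly optimal wavelet rates, they used a larger tuning constant, which destroys minimaxity. Must one choose between the two properties?

We show that one need not. We construct a thresholding estimator whose risk is strictly below that of the James–Stein positive part estimator at every parameter, in every dimension $d\ge3$. The same estimator attains the asymptotic minimax risk, including the constant, over sparse vectors and over Besov balls. More generally, every estimator can be replaced by a thresholding estimator that dominates the James–Stein positive part, at a logarithmic cost in root mean squared error. The cost does not involve the dimension, and its dependence on the risk is optimal. We also find the exact minimax range of the Zhou–Hwang family, which excludes the estimator that they recommended.

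**1. Introduction.** Let $Z\sim N(\theta,I)$ in $\mathbb R^d$, $d\ge3$, and let $R(\theta,\delta)=E_\theta\|\delta(Z)-\theta\|^2$. An estimator is minimax when its risk never exceeds $d$. The standard example is the positive part of the James–Stein (1961) estimator,

$$\delta^+(Z)=b(Z)Z,\qquad b(z)=\Big(1-\frac{d-2}{\|z\|^2}\Big)_+ .$$

It keeps all coordinates or none. Zhou and Hwang (2005) obtained minimax estimators that discard only the small coordinates, and Maruyama (2014) extended their class to general $\ell_p$ norms. In both classes the threshold at $\theta=0$ stays bounded as $d$ grows, whereas sparse estimation needs it to diverge. The multiple shrinkage estimators of George (1986) and of Bhagwat, Strawderman and George (2026) are minimax but do not threshold. Shao and Strawderman (1994) improved on $\delta^+$ by a spherically symmetric perturbation. Maruyama and Takemura (2025, 2026) give recent spherically symmetric improvements on the untruncated James–Stein estimator.

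The asymptotic theory developed separately. Donoho and Johnstone (1995) and Cai (1999) obtained adaptive rates over Besov balls, and Zhang (2005) obtained the exact constants by empirical Bayes methods. Abramovich, Benjamini, Donoho and Johnstone (2006) and Jiang and Zhang (2013) obtained exact constants over sparse classes. These results do not assert that the risk is at most $d$ everywhere.

Can one estimator have all of these properties? Theorems 5, 8 and 9 give such an estimator, with $\delta^+$ replacing $Z$ as the benchmark. The asymptotic constants are the known ones. What is new, to our knowledge, is that they can be attained together with domination in every finite dimension. Theorem 6 shows that this is a general phenomenon: for any estimator $\delta$, there is a thresholding estimator $\delta^*$ that strictly dominates $\delta^+$ and satisfies

$$\sqrt{R(\theta,\delta^*)}\le\sqrt{R(\theta,\delta)}+C\log\{3+R(\theta,\delta)+|\theta|_{(3)}\}\qquad\text{for all }\theta. \tag{1}$$

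Here $|\theta|_{(3)}$ is the third smallest of $|\theta_1|,\dots,|\theta_d|$, and $C$ is an absolute constant. Doing well at chosen parameters under a bound on the maximum risk is the problem of Hodges and Lehmann (1952) and Bickel (1983).

Section 2 settles the minimaxity of the Zhou–Hwang family. Section 3 constructs the new estimators. Section 4 proves (1) and examines its sharpness. Section 5 specifies the estimator for wavelet analysis, and Section 6 establishes its asymptotic optimality. The variance is known throughout. We have not optimized the absolute constants, and we make no claim about the size of the gain at moderate $d$.

**2. The minimax range of the Zhou–Hwang estimators.** Write $Z=\theta+\xi$. An estimator *strictly dominates* another if its risk is smaller at every $\theta$. We say that $\delta$ *thresholds* if there is a continuous function $\lambda>0$ such that $\delta_i(z)=0$ whenever $|z_i|\le\lambda(z)$.

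For $a>0$ and $\beta\le2$, Zhou and Hwang consider

$$\hat\theta^{\rm ZH}_i=\Big(1-\frac{a|Z_i|^{\beta-2}}{\sum_j|Z_j|^\beta}\Big)_+Z_i .$$

Their Corollary 5 gives minimaxity when $1<\beta\le2$ and $a\le2(\beta-1)d-2\beta$. They leave the case $1/2<\beta\le1$ open, and they suggest that $\beta=4/3$, $a=5(d-2)/3$ is also minimax.

THEOREM 1. *The estimator $\hat\theta^{\rm ZH}$ is minimax if and only if $a\le2(\beta-1)d-2\beta$.*

PROOF. The condition forces $\beta>1$, so sufficiency is the result just quoted.

For necessity, take $\theta=t\mathbf 1$, where $\mathbf 1=(1,\dots,1)$, and let $t\to\infty$. Since $\|\hat\theta^{\rm ZH}-Z\|\le\|Z\|$, the event $\|\xi\|>\sqrt t$ contributes $o(t^{-2})$ to the risk difference. On its complement no coordinate is truncated, and $\hat\theta^{\rm ZH}=Z+g(Z)$ with $g_i(z)=-az_i^{\beta-1}/\sum_jz_j^\beta$. By homogeneity,

$$g(Z)=t^{-1}g(\mathbf 1)+t^{-2}\nabla g(\mathbf 1)\xi+O(t^{-3}\|\xi\|^2).$$

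Substituting into $E\{2\xi\cdot g+\|g\|^2\}$ gives

$$t^2\{R(t\mathbf 1,\hat\theta^{\rm ZH})-d\}\to2\nabla\cdot g(\mathbf 1)+\|g(\mathbf 1)\|^2=\frac ad\{a-2(\beta-1)d+2\beta\}.$$

The limit is positive when the condition fails. □

Thus no $\beta\le1$ gives a minimax estimator. The recommended choice $\beta=4/3$, $a=5(d-2)/3$ exceeds the bound by $d-2/3$, so it is not minimax in any dimension.

Nor is any minimax member of the family well suited to sparse vectors. For fixed $\beta<2$, the threshold at $\theta=0$ is bounded in probability, so the risk there is of order $d$. For $\beta=2$, the risk tends to $d$ along a coordinate axis.

**3. New estimators for the canonical model.** The construction has two steps. We first improve on $\delta^+$ by a known amount. We then use that margin to pay for occasional mistakes in switching to another estimator.

Until Section 5, $c$ and $C$ denote positive absolute constants. We write $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_{L^p}$ for the norm of a random variable under $P_\theta$. Put

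$$r(z)=1+\sqrt d\,b(z)+|z|_{(3)} .$$

LEMMA 2. *There are an absolute constant $c_0\in(0,1]$ and, for each $d\ge3$, a Lipschitz map $h$ with $\|h\|\le1$ and $\|\nabla h\|_F\le1$, such that $\delta_0=\delta^++h$ and $\varepsilon=c_0r^{-19}$ satisfy*

$$R(\theta,\delta_0)\le R(\theta,\delta^+)-50\|\varepsilon(Z)\|_{L^2}\qquad\text{for all }\theta. \tag{2}$$

The Appendix gives a formula for $h$ and the proof. We need some elementary properties of $\delta_0$. Where $b>0$, the matrix $\nabla\delta^+$ has the eigenvalue $b$ with multiplicity $d-1$, and one further eigenvalue in $[1,2]$. Hence $\delta_0$ is 3-Lipschitz and $\|\nabla\delta_0\|_F\le\sqrt d\,b+3$. Also $\sqrt d\,b$ and $r$ have absolutely bounded Lipschitz constants.

Call a random variable *moderate* if each of its moments is bounded by an absolute constant. Sums and products of moderate variables are moderate. If $F\ge1$ has an absolutely bounded Lipschitz constant, then

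$$F(Z)/EF(Z)\quad\text{and}\quad EF(Z)/F(Z)\quad\text{are moderate}. \tag{3}$$

Indeed, both are at most $1+|F-EF|$, and Gaussian concentration applies.

Let $L_0=\|\delta_0-\theta\|^2$, and let $\Pi$ be an orthogonal projection of rank $d-1$ with $\Pi\theta=0$. Then $\sqrt{L_0}\ge b\|\Pi\xi\|-1$, so

$$\sqrt d\,b(Z)\le\sqrt{L_0}+G, \tag{4}$$

where $G=1+(\sqrt d-\|\Pi\xi\|)_+$ is moderate.

For any estimator $\delta$, define the thresholding estimator $\delta^\circ$ by

$$\delta_i^\circ=\delta_i\,I(|Z_i|>\lambda_0),\qquad\lambda_0=\{\varepsilon(Z)/d\}^4 .$$

LEMMA 3. $E\{\|\delta^\circ-\theta\|^2-\|\delta-\theta\|^2\}_+\le5\|\varepsilon(Z)\|_{L^2}$.

PROOF. The loss increases by at most

$$\sum_i\theta_i^2I(|Z_i|\le\lambda_0)\le\frac{\varepsilon(Z)}d\sum_i\theta_i^2|Z_i|^{-1/4}I(|Z_i|\le1).$$

With $\phi$ the standard normal density, $E|Z_i|^{-1/2}I(|Z_i|\le1)\le4\phi((|\theta_i|-1)_+)$. Apply the Cauchy–Schwarz inequality and the bound $2x^2\phi((|x|-1)_+)^{1/2}<5$. □

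The next lemma controls the error in Stein's (1981) unbiased risk estimate. It uses the Gaussian change of variables formula, as in Ramer (1974). The variance of this error was computed by Bellec and Zhang (2021).

LEMMA 4. *Let $f:\mathbb R^d\to\mathbb R^d$ be $K$-Lipschitz, with $K\ge1$. Let $X=\xi\cdot f(Z)-\nabla\cdot f(Z)$, and let $T$ be a random variable with $T\ge K$ and $T\ge\|f(Z)\|+\|\nabla f(Z)\|_F$. Then*

$$E\exp(\gamma X-\gamma^2T^2)\le1\qquad\text{for }|\gamma|\le1/(2K). \tag{5}$$

*Moreover, there is $Y\ge0$ with $EY^2\le6$ such that, simultaneously for all $w\ge1$,*

$$2|X|\le24T\log(wT)+16Y/w. \tag{6}$$

PROOF. The map $z\mapsto z-\gamma f(z)$ is a bi-Lipschitz bijection. Changing variables in the normal density gives

$$E\big[\exp\{\gamma\xi\cdot f-\gamma^2\|f\|^2/2\}\det(I-\gamma\nabla f)\big]=1 .$$

If $A$ has operator norm at most $1/2$, then $|\operatorname{tr}A^k|\le2^{2-k}\|A\|_F^2$ for $k\ge2$. The logarithmic series therefore gives $\log\det(I-A)\ge-\operatorname{tr}A-\|A\|_F^2$. This proves (5).

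Put $Y^2=T^{-1}e^{|X|/(4T)}$. On a nonempty event $\{2^i\le T<2^{i+1}\}$, $i\ge0$, use (5) with $\gamma=\pm2^{-i-2}$. This shows that the event contributes at most $2^{1-i}e^{1/4}$ to $EY^2$. Hence $EY^2\le4e^{1/4}<6$.

Finally, $|X|=4T\log T+8T\log Y$ and $\log Y\le\log(wT)+Y/(wT)$. These give (6). □

Now let $\delta_1,\dots,\delta_m$ be candidate estimators. Suppose that $\delta_k$ is $K_k$-Lipschitz with $K_k\ge3$, and put $K_0=3$. For $0\le j,k\le m$, define the statistics

$$S_k=\|\delta_k-Z\|^2+2\nabla\cdot\delta_k-d,\qquad B_k=K_k+\|\nabla\delta_k\|_F,\qquad T_{jk}=\|\delta_j-\delta_k\|+B_j+B_k .$$

Call $k\ge1$ *certified* if

$$S_k+24T_{0k}\log\{mT_{0k}/\varepsilon(Z)\}\le S_0 .$$

If some index is certified, let $\hat k$ minimize $S_k+48B_k\log(2mB_k)$ among the certified indices. Otherwise put $\hat k=0$. The proposed estimator is

$$\hat\theta=\begin{cases}\delta_{\hat k},&\hat k\ge1,\\ \delta_0^\circ,&\hat k=0.\end{cases} \tag{7}$$

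It thresholds if all the candidates do.

Trippe, Deshpande and Broderick (2023) proposed leaving a default estimator only when a confidence bound on the loss difference permits it. They control the probability of a wrong switch. Here the expected damage from a wrong switch is smaller than the margin in (2), which gives domination in risk.

THEOREM 5. *For every $d\ge3$ and every list of candidates, $\hat\theta$ strictly dominates $\delta^+$. Moreover, for every $\theta$ and $1\le j\le m$,*

$$R(\theta,\hat\theta)\le R(\theta,\delta_j)+C(V_j+\Lambda_j)\Lambda_j, \tag{8}$$

*where*

$$V_j^2=R(\theta,\delta_j)+K_j^2+E\|\nabla\delta_j\|_F^2,\qquad\Lambda_j=\log\{mV_j(1+|\theta|_{(3)})\}.$$

PROOF. Let $L_k=\|\delta_k-\theta\|^2$. With $f=\delta_k-\delta_j$ in Lemma 4, we have $L_k-L_j-S_k+S_j=2X$. Hence

$$|L_k-L_j-S_k+S_j|\le24T_{jk}\log(wT_{jk})+16Y_{jk}/w\qquad\text{for all }w\ge1. \tag{9}$$

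Put $\bar Y_j=m^{-1}\sum_{k=1}^mY_{jk}$, so that $E\bar Y_j^2\le6$. Taking $j=0$ and $w=m/\varepsilon(Z)$ in (9) gives

$$L_{\hat k}\le L_0+16\,\varepsilon(Z)\bar Y_0 . \tag{10}$$

The last term has mean at most $40\|\varepsilon\|_{L^2}$. Lemmas 2 and 3 now yield

$$R(\theta,\hat\theta)\le R(\theta,\delta^+)-5\|\varepsilon\|_{L^2}<R(\theta,\delta^+).$$

To prove (8), fix $j$ and set

$$U=\sqrt{L_j}+B_j+G+\bar Y_j+Y_{j0},\qquad Q=m(1+|Z|_{(3)}),$$

with $G$ as in (4). Then $U\ge4$ and $EU^2\le CV_j^2$. Let $y=\sqrt{L_{\hat k}}$ if $j$ is certified, and $y=\sqrt{L_0}$ if it is not. We claim that

$$y^2\le L_j+C(y+U)\log\{Q(y+U)\}. \tag{11}$$

Suppose that $j$ is certified, and write $k=\hat k$. Since $T_{jk}\le(y+U)+B_k$,

$$24T_{jk}\log(mT_{jk})\le48(y+U)\log\{2m(y+U)\}+48B_k\log(2mB_k).$$

By the choice of $\hat k$,

$$S_k-S_j\le48B_j\log(2mB_j)-48B_k\log(2mB_k).$$

The terms in $B_k$ cancel in (9) with $w=m$, and (11) follows.

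Suppose that $j$ is not certified. Then (9) with $w=1$ gives

$$L_0\le L_j+48T_{0j}\log(mT_{0j}/\varepsilon)+16Y_{j0}.$$

By (4), $T_{0j}\le C(y+U)$ and $r(Z)\le Q(y+U)$. So (11) holds again.

Since $L_j\le U^2$, (11) implies $y-U\le C\log\{Q(y+U)\}$, and hence $y+U\le C(U+\log Q)$. Substituting this into (11), and using (10) when $j$ is not certified, we obtain

$$L_{\hat k}\le L_j+C(U+\log Q)\log(QU)+16\bar Y_0 .$$

For any random variable $x\ge1$, Markov's inequality gives

$$\|\log x\|_{L^4}\le\log Ex+C. \tag{12}$$

Also $E|Z|_{(3)}\le|\theta|_{(3)}+3$. Thus $\|\log(QU)\|_{L^2}\le C\Lambda_j$. The Cauchy–Schwarz inequality and Lemma 3 complete the proof. □

REMARK. The default threshold $\lambda_0$ is very small, and some such behavior is unavoidable on dense data. Under the prior $N(0,I)$, the Bayes rule $Z/2$ has Bayes risk $d/2$, while the James–Stein estimator has Bayes risk $d/2+1$. Any estimator $\delta$ as good as James–Stein therefore satisfies $E\sum_iZ_i^2I(\delta_i=0)\le4$ under this prior. For strong sparse signals, (7) selects a large threshold; see Theorem 8(ii).

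**4. Arbitrary estimators and the price of domination.** Theorem 5 requires Lipschitz candidates, which excludes hard thresholding and many data-driven procedures. The next theorem has no regularity assumption. Its proof shows existence and does not give a formula.

THEOREM 6. *For every $d\ge3$ and every estimator $\delta$, there is a thresholding estimator $\delta^*$ that strictly dominates $\delta^+$ and satisfies, for every $\theta$,*

$$R(\theta,\delta^*)\le R+C(\sqrt R+\Lambda)\Lambda, \tag{13}$$

*where $R=R(\theta,\delta)$ and $\Lambda=\log(3+R+|\theta|_{(3)})$. In particular, (1) holds.*

PROOF. Let $\Psi_0(\theta)=R(\theta,\delta_0)+E_\theta\varepsilon(Z)$. Let $\Psi_1(\theta)$ be the right side of (13), with a large constant to be chosen, and let $\Psi=\min(\Psi_0,\Psi_1)$. By Lemmas 2 and 3, it suffices to find an estimator with risk at most $\Psi$, and then to apply the operation $\delta\mapsto\delta^\circ$ to it.

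*Step 1: reduction to Bayes risks.* It is enough to show that the Bayes risk of every finitely supported prior $\pi$ satisfies

$$\mathcal B(\pi)\le\int\Psi\,d\pi. \tag{14}$$

Indeed, the separating hyperplane theorem then gives, for every finite set of parameters and every $\eta>0$, an estimator with risk at most $\Psi+\eta$ on that set. The sets

$$\{\delta'\in L^2(P_0;\mathbb R^d):R(\theta,\delta')\le\Psi(\theta)+\eta\}$$

are convex, and they are closed by Fatou's lemma. They are therefore weakly closed, and those with $\theta=0$ are weakly compact. By the finite intersection property, they have a common element.

*Step 2: an identity for the Bayes risk.* Write $\pi=\pi_0+\pi_1$, where $\pi_1$ is the restriction of $\pi$ to $\{\Psi_1<\Psi_0\}$. If $\pi_1=0$, (14) is clear. Otherwise let $m_\pi,m_{\pi_1}$ be the marginal densities, without normalizing $\pi_1$, and let $\mu,\mu_1$ be the corresponding posterior means. Put

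$$\ell=\log(m_\pi/m_{\pi_1})\ge0 .$$

Then $\nabla\ell=\mu-\mu_1$, which is bounded. Write $\mathbb E=\int\pi_1(d\theta)E_\theta$ and $L=\|\delta-\theta\|^2$. The orthogonality property of posterior means gives

$$\mathcal B(\pi)-\int\Psi_0\,d\pi_0=\mathbb E\big[L_0-e^\ell\|\mu-\delta_0\|^2-(e^\ell-1)\varepsilon\big]$$

and

$$\mathbb EL_0=\mathbb E\big[L-\|\delta-\mu_1\|^2+\|\mu_1-\delta_0\|^2\big].$$

Let $X=\xi\cdot(\delta_0-\theta)-\nabla\cdot\delta_0$. By Stein's identity,

$$\mathbb E(\delta_0-\mu_1)\cdot\nabla\ell=\mathbb E(\delta_0-\theta)\cdot\nabla\ell=\mathbb E\,\ell X .$$

Expanding $\mu-\delta_0=(\mu_1-\delta_0)+\nabla\ell$ therefore gives

$$\mathbb E\|\mu_1-\delta_0\|^2=\mathbb E\big[\|\mu-\delta_0\|^2-\|\mu-\mu_1\|^2+2\ell X\big].$$

Together these show that $\mathcal B(\pi)-\int\Psi_0\,d\pi_0$ equals

$$\mathbb E\Big[L+2\ell X-(e^\ell-1)\varepsilon-\big\{\|\delta-\mu_1\|^2+\|\mu_1-\mu\|^2+(e^\ell-1)\|\mu-\delta_0\|^2\big\}\Big].$$

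The quantity in braces is at least $\frac13\min(1,\ell)\Delta^2$, where $\Delta=\|\delta-\delta_0\|$. Thus (14) follows if, for each $\theta$ with $R<\infty$,

$$E_\theta\sup_{l\ge0}\Omega(l)\le C(\sqrt R+\Lambda)\Lambda, \tag{15}$$

where

$$\Omega(l)=2l|X|-\tfrac13\min(1,l)\Delta^2-(e^l-1)\varepsilon .$$

The prior no longer appears in this inequality.

*Step 3: proof of (15).* Apply (5) with $f=\delta_0-\theta$, $T=3+\sqrt{L_0}+\sqrt d\,b$ and $\gamma=\pm1/(2ET)$. It shows that $(|\gamma X|-\gamma^2T^2)_+$ is moderate. By (3), $\gamma T$ and $ET/T$ are moderate, so $|X|/T$ is moderate. By (4), we may therefore enlarge $G$, keeping it moderate, so that

$$|X|\le G(U+\Delta),\qquad r(Z)\le U+\Delta+G+|Z|_{(3)},\qquad\text{where }U=1+\sqrt L .$$

Maximizing over $\Delta$ gives

$$\Omega(l)\le2lGU+3G^2(1+l)^2. \tag{16}$$

Suppose that $l\ge1$ and $\Omega(l)>0$. Then $\Delta^2\le6lG(U+\Delta)$, so $\Delta\le7lGU$. Also $e^l-1\le2lG(U+\Delta)r^{19}/c_0$. Hence

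$$e^l\le C\{lGU(1+|Z|_{(3)})\}^{21}.$$

It follows that $\Omega(l)>0$ only if $l\le l_*=C\log\{2GU(1+|Z|_{(3)})\}$. By (12), $\|l_*\|_{L^4}\le C\Lambda$. Inserting $l_*$ in (16) and applying Hölder's inequality proves (15). □

For sparse $\theta$ and large $R$, the excess in (13) is of order $\sqrt R\log R$. The next theorem shows that this order cannot be reduced. It also shows that the term $|\theta|_{(3)}$ cannot be deleted. We do not claim that the logarithmic dependence on that term is optimal.

THEOREM 7. (i) *For all large $d$, there is an estimator $\delta$ with the following property. For every $\delta^*$ as good as the James–Stein estimator, there is a $\theta$ with one nonzero coordinate at which $R=R(\theta,\delta)\sim\log d$ and*

$$R(\theta,\delta^*)\ge R+\tfrac14\sqrt R\log R .$$

(ii) *For every $d$, there are a lattice $\Gamma$ and an estimator with risk at most 1 on $\Gamma$, while every minimax estimator has risk greater than $d/4$ somewhere on $\Gamma$.*

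PROOF. (i) Let $\rho=\sqrt{2\log d}$ and $\delta_i=\rho I(Z_i>\rho)$. Let $e_i$ be the coordinate vectors and $\Phi$ the standard normal distribution function. At each $\rho e_i$,

$$\rho^2/2\le R\le\rho^2/2+d\rho^2\Phi(-\rho)\le\rho^2/2+\rho .$$

Put $\omega_i=d^{-1}\exp(\rho Z_i-\rho^2/2)$. Pointwise minimization gives

$$\frac1d\sum_iR(\rho e_i,\delta^*)+\rho R(0,\delta^*)\ge\sum_iE_0\{\omega_i(\delta_i^*-\rho)^2+\rho\,\delta_i^{*2}\}\ge\rho^2E\frac{\rho}{\rho+e^{\rho\xi_1}} .$$

If $\zeta$ is standard logistic, the last expectation equals

$$E\Phi\Big(\frac{\zeta+\log\rho}\rho\Big)=\frac12+\frac{(1+o(1))\log\rho}{\sqrt{2\pi}\,\rho}.$$

The James–Stein estimator has risk 2 at the origin, so $R(0,\delta^*)\le2$. Hence for some $i$,

$$R(\rho e_i,\delta^*)-R\ge(1+o(1))\frac{\rho\log\rho}{\sqrt{2\pi}}=(1+o(1))\frac{\sqrt R\log R}{2\sqrt\pi}.$$

Since $2\sqrt\pi<4$, this proves (i).

(ii) Take $\Gamma$ to be a large multiple of $\mathbb Z^d$, and estimate by the nearest lattice point. Suppose that $Z+g(Z)$ is minimax and has risk at most $d/4$ on $\Gamma$. Then $E_\theta\|g\|^2\ge d/4$ on $\Gamma$.

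Let $p_\tau$ be the $N(0,\tau^2I)$ prior density, $\tau\ge1$, and let $m_\tau$ be its marginal. Comparison with the Bayes rule gives $\int\|g+z/(1+\tau^2)\|^2m_\tau\le d/(1+\tau^2)$. Hence $\int\|g\|^2m_\tau\le4d/(1+\tau^2)$.

The posterior is normal with covariance between $I/2$ and $I$, so its density summed over $\Gamma$ is at most a constant $C_\Gamma$. Therefore

$$\frac d4\sum_{\theta\in\Gamma}p_\tau(\theta)\le C_\Gamma\int\|g\|^2m_\tau\to0\qquad\text{as }\tau\to\infty .$$

The sum on the left has a positive limit, which is a contradiction. □

**5. Connection to wavelet analysis.** We now fix the candidates in (7). Let $N$ be the smallest power of 2 exceeding $(\log d)^{1/5}$. We apply the following scalar rules coordinatewise:

- The soft thresholding rules $\eta_\lambda(x)=\operatorname{sign}(x)(|x|-\lambda)_+$, for $\lambda^2=1,2,\dots,\lceil2\log d\rceil$.
- The class $\mathcal T_N$ of odd, continuous, nondecreasing functions $t$ that are linear between consecutive points of $N^{-1}\mathbb Z$, map this grid into itself, and satisfy $t(1/N)=0$ and $t(x)=x$ for $x\ge N$.

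Every candidate thresholds, and we may take all $K_k=N^2$. We have $\mathcal T_N\subset\mathcal T_{2N}$ and $|\mathcal T_N|\le4^{N^2}$. Thus $\log m\le C(\log d)^{2/5}$, and there are only $d^{o(1)}$ candidates. From now on, $\hat\theta$ denotes (7) with this list.

Consider the sequence form of the wavelet model,

$$y_{jk}=\theta_{jk}+n^{-1/2}\xi_{jk},\qquad j\ge0,\quad1\le k\le2^j,$$

with independent standard normal errors. Given an integer $J$, define

$$\hat\theta^W_j=\begin{cases}y_j,&j=0,1,\\ n^{-1/2}\hat\theta(\sqrt n\,y_j),&2\le j<J,\\ 0,&j\ge J.\end{cases}$$

By Theorem 5, this strictly dominates the James–Stein positive part at each resolution $2\le j<J$, for every signal. The finite sample guarantee carries over to equispaced regression, because the discrete wavelet transform is orthogonal.

**6. Asymptotic optimality.** Let $\|\theta\|_0$ be the number of nonzero coordinates. For $1\le s=o(d)$, the minimax risk over $\{\|\theta\|_0\le s\}$ is $(1+o(1))2s\log(d/s)$; see Donoho, Johnstone, Hoch and Stern (1992) and Johnstone (2019), Chapter 8.

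THEOREM 8. (i) *For every sequence $1\le s=o(d)$, including bounded sequences,*

$$\sup_{\|\theta\|_0\le s}R(\theta,\hat\theta)\le(1+o(1))\,2s\log(d/s).$$

(ii) *Fix $0<\kappa<1$. Suppose that $\|\theta\|_0\le s\le d^{1-\kappa}$ and $\|\theta\|^2/(s\log d)\to\infty$. Then, with probability tending to one, $\hat\theta$ is soft thresholding at a level of at least $(1-\kappa)\sqrt{2\log(d/s)}$.*

For $0<p,q\le\infty$ and $M>0$, the Besov ball is

$$\Theta=B^\alpha_{p,q}(M)=\Big\{\theta:\big\|\big(2^{j(\alpha+1/2-1/p)}\|\theta_j\|_{\ell_p}\big)_{j\ge0}\big\|_{\ell_q}\le M\Big\}.$$

Put $\alpha'=\alpha-(1/p-1/2)_+$, and let $\mathcal R_n(\Theta)$ be the minimax risk over $\Theta$.

THEOREM 9. *Let $J=\lceil(\log_2n)^2\rceil$. For all $0<p,q\le\infty$, $M>0$ and $\alpha>(1/p-1/2)_+$,*

$$\sup_{\theta\in\Theta}E\|\hat\theta^W-\theta\|^2=(1+o(1))\,\mathcal R_n(\Theta)\asymp n^{-2\alpha/(2\alpha+1)}.$$

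*The same holds with $J=\lceil\log_2n\rceil$ when $\alpha'>\alpha/(2\alpha+1)$, and in particular when $\alpha>1/p$.*

Theorem 7 of Zhou and Hwang gives the rate $(\log n)^{1-\beta/2}n^{-2\alpha/(2\alpha+1)}$ for $q\ge1$ and $p>\max(\beta,1/\alpha,1)$. For $\beta<2$, their estimator fails to be minimax at large resolutions, by Theorem 1 above. Theorem 9 removes the logarithm, enlarges the range and gives the exact constant. It does so with an estimator that dominates James–Stein at every resolution to which it is applied.

## APPENDIX

PROOF OF LEMMA 2. Put $\nu=d-2$, $W=\|z\|^2$ and $u=(W-\nu)/\sqrt\nu$. For Lipschitz $h$, Stein's identity gives

$$R(\theta,\delta^++h)-R(\theta,\delta^+)=E\{2\mathcal Dh+\|h\|^2\}, \tag{A.1}$$

where $\mathcal Dh=\nabla\cdot h-\min(1,\nu/W)\,z\cdot h$. We build $h$ from two parts. The first is a radial perturbation near the kink of $\delta^+$, an idea due to Shao and Strawderman (1994). The second shrinks triples of coordinates.

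*The radial part.* Let $\psi$ be bounded and Lipschitz, with $\psi(u)=0$ for $u\le-1/2$. Put $H_\psi(z)=\sqrt\nu\,\psi(u)z/W$. Then

$$\mathcal DH_\psi=2\psi'(u)+\sqrt\nu\,\psi(u)(\nu-W)_+/W .$$

The law of $W$ is a Poisson mixture of the laws $\chi^2_{d+2k}$, $k\ge0$. Write $E_k$ for expectation under $\chi^2_{d+2k}$, and put $x=k/\sqrt\nu$. Integration by parts gives

$$E_k\mathcal DH_\psi=\sqrt\nu\,E_k\big[\psi(u)\{(W-\nu)_+-2k\}/W\big]. \tag{A.2}$$

If $x$ stays bounded, each fixed subinterval of $[-1/2,2]$ contains $u$ with probability bounded away from zero, uniformly in $d$ and $k$. For large $d$ this follows from the central limit theorem. Only finitely many other pairs $(d,k)$ remain, and for each of them $u$ has a positive density on that interval.

Let $\psi_1(u)=(1-|4u+1|)_+$, which is supported on $[-1/2,0]$. By (A.2),

$$E_k\mathcal DH_{\psi_1}\le-2xE_k\psi_1(u)\le0. \tag{A.3}$$

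Let $\psi_2$ vanish for $u\le0$, equal $1/u$ for $u\ge2$, and interpolate linearly through $(0,0)$, $(1,-M_2)$ and $(2,1/2)$. Then $\mathcal DH_{\psi_2}=2\psi_2'(u)$. By (A.2),

$$E_0\mathcal DH_{\psi_2}=E_0\{\psi_2(u)u\nu/W\}\le1-cM_2 .$$

Fix $M_2$ so that this is at most $-2$. The $L^1$ distance between the $\chi^2_i$ and $\chi^2_{i+2}$ densities is $E|\chi^2_i/i-1|\le\sqrt{2/i}$. Hence

$$E_k\mathcal DH_{\psi_2}\le-2+Cx. \tag{A.4}$$

For large $x$ we use instead

$$2\psi_2'(u)\le-2(1+u_+)^{-2}+CI(u\le2).$$

Jensen's inequality gives $E_k(1+u_+)^{-2}\ge c(1+x)^{-2}$. For $x\ge2$, the bound $P(\chi^2_i\le i-t)\le e^{-t^2/(4i)}$ gives $P_k(u\le2)\le\exp\{-x^2/(12+8x)\}$. So there is an absolute $x_1$ such that

$$E_k\mathcal DH_{\psi_2}\le-E_k(1+u_+)^{-2}\qquad\text{for }x\ge x_1 .$$

For $x\le x_1$ we have $E_k\psi_1(u)\ge c$, so a large multiple $M_1$ of (A.3) cancels the term $Cx$ in (A.4). Mixing over $k$, we find that $h_1=M_1H_{\psi_1}+H_{\psi_2}$ satisfies

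$$E_\theta\mathcal Dh_1\le-E_\theta(1+u_+)^{-2}\qquad\text{for all }\theta. \tag{A.5}$$

Since $W\ge\nu/2$ on the support of $h_1$, we also have $\|h_1\|^2\le C(1+u_+)^{-2}$ and $\|\nabla h_1\|_F\le C$.

*The part acting on triples.* For $S\subset\{1,\dots,d\}$, let $z_S$ be $z$ with the coordinates outside $S$ set to zero. Put

$$W_S=\|z_S\|^2,\qquad p_S=(1+W_S)^{-5/4},\qquad v_S=p_Sz_S .$$

Write $p$ and $v$ when $S$ is the full set. Then $\|v_S\|^2\le p_S$ and

$$\mathcal Dv_S=p_S\Big\{|S|-\frac52\frac{W_S}{1+W_S}-W_S\min(1,\nu/W)\Big\}.$$

Let $|S|=3$. Since $\min(1,\nu/W)\le d/(1+W)$, the quantity in braces is at least $1/4$ when $W_S\le(1+W)/(4d)$. Otherwise it is at least $1/4-d$, and $p_S\le(4d)^{5/4}p$. Summing over the at most $d^3/6$ triples gives

$$\sum_{|S|=3}\mathcal Dv_S\ge\frac14\sum_{|S|=3}p_S-d^6p .$$

For the full set, the quantity in braces is at most $d$, and it is at most $-1/4$ when $W\ge3d$. Thus

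$$\mathcal Dv\le-p/4+(d+1/4)I(W<3d).$$

Define

$$h_2=d^{-8}\Big(8d^6v-\sum_{|S|=3}v_S\Big),\qquad\Sigma=d^{-8}\Big(d^6p+\sum_{|S|=3}p_S\Big).$$

The last two inequalities give

$$\mathcal Dh_2\le-\Sigma/4+9d^{-1}I(W<3d)\le-\Sigma/4+C(1+u_+)^{-2}. \tag{A.6}$$

The Cauchy–Schwarz inequality gives $\|h_2\|^2\le C\Sigma\le C$. Each $v_S$ has an absolutely bounded Lipschitz constant, so $\|\nabla h_2\|_F\le C$.

*Combining the parts.* Take

$$h=c_1(M_3h_1+h_2),$$

where $M_3$ is a large and then $c_1$ a small absolute constant. Then $\|h\|\le1$ and $\|\nabla h\|_F\le1$. By (A.1), (A.5) and (A.6),

$$R(\theta,\delta^+)-R(\theta,\delta_0)\ge cE\{(1+u_+)^{-2}+\Sigma\}.$$

If $W\le2\nu$, then $u_+\le2\sqrt\nu\,b$, so $(1+u_+)^{-2}\ge r^{-2}/4$. If $W>2\nu$, then $r\ge\sqrt d/2$, and the triple of smallest coordinates gives

$$\Sigma\ge d^{-8}(1+3|z|_{(3)}^2)^{-5/4}\ge cr^{-19}.$$

The gain in risk is therefore at least $cEr^{-19}$. Finally, (3) and Jensen's inequality give

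$$\|r^{-19}\|_{L^2}\le C(Er)^{-19}\le CEr^{-19}.$$

So (2) holds for a small absolute $c_0$. □

PROOF OF THEOREM 8. Put

$$A_\lambda(\theta)=de^{-\lambda^2/2}+\sum_i\min(\theta_i^2,1+\lambda^2).$$

We use the two bounds

$$R(\theta,\eta_\lambda)\le A_\lambda(\theta),\qquad E\|\nabla\eta_\lambda\|_F^2=\sum_iP(|Z_i|>\lambda)\le A_\lambda(\theta). \tag{A.7}$$

The first is the standard soft thresholding bound of Donoho and Johnstone (1994). The second holds because $P(|Z_i|>\lambda)$ is an even function of $\theta_i$, is at most $e^{-\lambda^2/2}$ at zero, and has second derivative less than 1.

(i) Take $\lambda^2=\lceil2\log(d/s)\rceil$. Then $A_\lambda\le\bar A=s\{2\log(d/s)+3\}$, and $\bar A\ge2\log d$ for large $d$. Also $|\theta|_{(3)}=0$. In (8) we therefore have

$$V_j\le C\sqrt{\bar A},\qquad\Lambda_j\le C(\log d)^{2/5}+C\log\bar A=o(\sqrt{\bar A}).$$

This proves (i).

(ii) By (i), the loss of $\hat\theta$ is $O_P(s\log d)$. We show that every excluded choice has loss of larger order.

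The default $\delta_0^\circ$ is within distance 2 of a multiple of $Z$. The squared distance from $\theta$ to the line through $Z$ is $\|\theta\|^2\|\Pi\xi\|^2/\|Z\|^2$. With probability tending to one, this exceeds $c\min(\|\theta\|^2,d)$, which is of larger order than $s\log d$.

Let $\lambda=(1-\kappa)\sqrt{2\log(d/s)}$, which exceeds $N$ for large $d$. Every member of $\mathcal T_N$, and every soft thresholding rule with level below $\lambda$, is at least $|\eta_\lambda|$ in absolute value. All of these rules therefore have loss at least

$$\#\{i:\theta_i=0,\ |\xi_i|>\lambda+1\}.$$

This count is binomial with mean $s(d/s)^{1-(1-\kappa)^2+o(1)}$, which is at least $sd^{\kappa^2/2}$ for large $d$. This proves (ii). □

For a distribution $F$ on $\mathbb R$, let $\mathcal B(F)$ be the Bayes risk for estimating $x\sim F$ from $x+\xi_1$. For a scalar rule $t$, let $r_t(x)=E\{t(x+\xi_1)-x\}^2$.

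LEMMA A.1. *If $F$ is symmetric, the infimum of $\int r_t\,dF$ over $t\in\bigcup_N\mathcal T_N$ is $\mathcal B(F)$.*

PROOF. The posterior mean $t_F$ is odd, continuous and nondecreasing, and $t_F(z)-z$ is square integrable under the marginal law. The excess Bayes risk of any $t$ is its squared $L^2$ distance from $t_F$ under that law.

Let $t^A(z)$ be the median of the three numbers $t_F(z)$ and $z\pm(A-|z|)_+$. This function is odd, continuous and nondecreasing, and it equals $z$ for $|z|\ge A$. Since $|t^A(z)-z|\le|t_F(z)-z|$, dominated convergence gives $t^A\to t_F$ in $L^2$ as $A\to\infty$.

Rounding the values of $t^A$ toward zero on the grid, and setting the values at $\pm1/N$ to zero, shows that $t^A$ is a uniform limit of members of $\bigcup_N\mathcal T_N$. □

PROOF OF THEOREM 9. The comparison with independent priors follows the minimax Bayes method of Donoho and Johnstone (1998); see also Zhang (2005). Constants may now depend on $\alpha,p,q$ and $M$. Put

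$$j_n=\Big\lfloor\frac{\log_2n}{2\alpha+1}\Big\rfloor,\qquad u_n=\frac{2^{j_n}}n\asymp n^{-2\alpha/(2\alpha+1)},\qquad M_n=M\sqrt n\,2^{-j_n(\alpha+1/2)}.$$

Then $M\le M_n\le2^{\alpha+1/2}M$. Index the resolutions by $j=j_n+l$. Let $F_{n,l}$ be the symmetrized empirical distribution of the coordinates of $\sqrt n\,\theta_j$, and write $|F|_p$ for the $L^p(F)$ norm of the identity. The condition $\theta\in\Theta$ becomes

$$\big\|\big(2^{l(\alpha+1/2)}|F_{n,l}|_p\big)_l\big\|_{\ell_q}\le M_n. \tag{A.8}$$

Fix an integer $l_0\ge1$.

*Low and discarded resolutions.* By minimaxity, the resolutions with $l<-l_0$ contribute at most $2^{-l_0}u_n$ to the risk. Since $\|\theta_j\|\le M2^{-j\alpha'}$, those with $j\ge J$ contribute $O(2^{-2J\alpha'})$. This is $o(u_n)$ for either choice of $J$.

*High resolutions.* Let $l>l_0$ and $j<J$. Put $p'=\min(p,2)$ and $\kappa=\min(1,p'\alpha')$. Use the candidate $\eta_\lambda$ with $\lambda^2=\lceil2\min(2l,j)\log2\rceil$. We have

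$$\min(x^2,1+\lambda^2)\le(1+\lambda^2)|x|^{p'},\qquad p'(\alpha+1/2)-1=p'\alpha' .$$

Hence (A.8) gives

$$A_\lambda(\sqrt n\,\theta_j)\le1+2^{j_n-l}+Cl\,2^{j_n-lp'\alpha'}.$$

Also $\sqrt n\max_k|\theta_{jk}|\le C2^{j/p}$, so the logarithm in (8) is $O(j)$. By (8) and (A.7), the risk at this resolution is at most $C(u_nl2^{-\kappa l}+j^2/n)$. The high resolutions together contribute at most

$$Cu_n\sum_{l>l_0}l2^{-\kappa l}+CJ^3/n,$$

and $J^3/n=o(u_n)$.

*Central resolutions.* Choose $\theta^{(n)}\in\Theta$ at which the maximum risk of $\hat\theta^W$ is attained to within $o(u_n)$. For each $l$, (A.8) makes the sequence $F_{n,l}$ tight. Every subsequence therefore has a further subsequence along which $M_n\to M_*$ and $F_{n,l}\to F_l$ weakly for every $l$. By Fatou's lemma, $(F_l)$ satisfies (A.8) with bound $M_*$.

Fix $|l|\le l_0$ and $t\in\bigcup_N\mathcal T_N$. For large $n$, the rule $t$ is a candidate at resolution $j=j_n+l$, and the remainder in (8) is $O(j2^{j/2})=o(2^j)$. Since $r_t$ is even, bounded and continuous, the risk at this resolution is at most

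$$2^lu_n\Big\{\int r_t\,dF_l+o(1)\Big\}.$$

Apply Lemma A.1, add the other resolutions, and let $l_0\to\infty$. Along the subsequence,

$$\limsup u_n^{-1}\sup_{\theta\in\Theta}E\|\hat\theta^W-\theta\|^2\le\sum_l2^l\mathcal B(F_l). \tag{A.9}$$

The bounds above also show that the maximum risk is $O(u_n)$.

*Lower bound.* Fix $l_0$, $A>0$ and $0<\tau<1$. Let $F_l'$ be the law of $\tau xI(|x|\le A)$ when $x\sim F_l$. Draw the $\sqrt n\,\theta_{jk}$ independently from $F_l'$ for $|l|\le l_0$, and set all other coefficients to zero. By the law of large numbers and (A.8), this prior gives $\Theta$ probability tending to one.

Clip any estimator to $[-A/\sqrt n,A/\sqrt n]$ at these resolutions, and set it to zero elsewhere. On the support of the prior, this does not increase the loss, and it makes the loss $O(u_n)$. The complement of $\Theta$ thus contributes $o(u_n)$ to the average risk, and

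$$\liminf u_n^{-1}\mathcal R_n(\Theta)\ge\sum_{|l|\le l_0}2^l\mathcal B(F_l').$$

As $\tau\uparrow1$ and $A\to\infty$, the posterior mean under $F_l'$ converges pointwise to that under $F_l$. Fatou's lemma then gives $\liminf\mathcal B(F_l')\ge\mathcal B(F_l)$. Letting $l_0\to\infty$, we obtain

$$\liminf u_n^{-1}\mathcal R_n(\Theta)\ge\sum_l2^l\mathcal B(F_l). \tag{A.10}$$

The initial subsequence was arbitrary, so (A.9) and (A.10) show that the maximum risk of $\hat\theta^W$ is $\mathcal R_n(\Theta)+o(u_n)$.

Finally, take independent coefficients $\pm M/\sqrt n$ at resolution $j_n$ and zeros elsewhere. This prior is supported on $\Theta$, and it shows that $\mathcal R_n(\Theta)\ge cu_n$. The theorem follows. □
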